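\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ul}{\underline}
\newcommand{\tA}{\widetilde{A}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textit{#1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{Optimal bounds for the homotopy finiteness of dg-algebras and ring spectra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over any commutative ring, the $\A_{2d+2}$-structure of a dg-algebra of cohomological dimension at most $d$ determines its quasi-isomorphism class, and $\A_{d+1}$-homotopic morphisms out of it are homotopic. Both bounds are optimal for every $d$, already for proper and smooth dg-algebras. They also hold for ring spectra, and more generally in any presentable stable monoidal $\infty$-category. Conversely, finite determinacy of morphisms forces the cohomological dimension to be finite. For dg-algebras we lower the first bound when the small primes are invertible, and we show that no bound in terms of Betti numbers alone exists.
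\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a commutative ring. Forgetting the operations and relations of arity greater than $n$ turns a $k$-dg-algebra $B$ into an $\A_n$-algebra $i_n^*B$. To\"en proved that, for $n$ large, proper and smooth dg-algebras and their morphisms are determined by these truncations \cite[Thms.~1.2 and 4.7]{To}. His integer $n=n(\nu,d)$ depends on a \emph{type} $\nu$, which bounds the Betti numbers, and on a bound $d$ for the \emph{cohomological dimension}, that is, for the length of a bimodule resolution of $B$. It comes from a compactness argument that gives no estimate. The argument needs both algebras to be proper and smooth, and it yields the uniform statement only Zariski locally on $\mathrm{Spec}\,k$. This article finds the best value of $n$ and removes these restrictions.

\begin{thm}[see Cor.~\ref{cmain} and Prop.~\ref{ptwo}]\label{ti1}
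Let $k$ be any commutative ring, and let $B$ and $B'$ be any $k$-dg-algebras.
\begin{enumerate}
\item If $B$ has cohomological dimension at most $d$ and $n\geq 2d+2$, then
$$\Map(B,B')\longrightarrow \Map_{\A_n}(B,B')$$
has a retraction, natural in $B'$, which preserves the underlying morphisms of complexes up to homotopy. In particular, if $i_n^*B\simeq i_n^*B'$ then $B\simeq B'$.
\item If $B$ has cohomological dimension at most $d$ and $n\geq d+1$, the same map is injective on $\pi_0$ and on all homotopy groups.
\item Conversely, if for some $n\geq1$ this map is injective on $\pi_0$ for all $B'$, then $B$ has cohomological dimension at most $n$.
\item For no $d$ can the bound in (1) or (2) be lowered, even if $k=\mathbb F_2$ and both algebras are proper, smooth and of cohomological dimension at most $d$.
\end{enumerate}
Assertions (1)--(3) hold for associative algebras in any presentable stable monoidal $\infty$-category, for instance over any commutative ring spectrum.
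\end{thm}

Thus $2d+2$ is the least integer that can serve as $n(\nu,d)$ for all types and all rings. The retraction in (1) restricts to the spaces of equivalences, and it is induced by a section of the counit $\mathbb L(i_n)_!i_n^*B\to B$. All the conclusions of \cite[Thm.~4.7]{To} therefore hold globally.

The factor $2$ in (1) is caused by the prime $2$, as our second result shows.

\begin{thm}[see Cor.~\ref{cmain}, Props.~\ref{ppoly} and \ref{podd}]\label{ti2}
Let $k$ be a commutative ring and $p\geq2$ an integer such that $(p-1)!$ is invertible in $k$. Then assertion (1) of Theorem~\ref{ti1} holds for $k$-dg-algebras as soon as
$$n\geq \frac{p}{p-1}\,(d+1).$$
In particular $n=d+2$ suffices over a $\mathbb Q$-algebra. The bound is optimal over every field if $p>d+1$. It is optimal over $\mathbb F_p$ if $p=2$, and if $p$ is an odd prime and $2(p-1)$ divides $d$. In each case $B$ can be taken proper and smooth.
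\end{thm}

The type plays no role in these statements. The third result says that it cannot take the place of the cohomological dimension.

\begin{thm}[see Prop.~\ref{ptype}]\label{ti3}
Let $k$ be a field of characteristic $0$. There is a type $\nu$ such that for every $n$ there exist proper and smooth dg-algebras of type $\nu$ which are $\A_n$-equivalent but not quasi-isomorphic. There also exist morphisms between such dg-algebras which are $\A_n$-homotopic but not homotopic.
\end{thm}

We now describe the proofs and what they owe to earlier work. An $\A_n$-morphism $B\to B'$ gives enough structure to form the first skeleta of the bar construction $B\otimes_BB'$, and these skeleta are true bimodules. A splitting of the bar resolution of $B$ produces an endomorphism of one of them. For $n=2d+2$ its telescope is free of rank one over $B'$, and so defines a true morphism. That $\A_n$-functors can be evaluated on twisted complexes of bounded length is an idea used by Rizzardo and Van den Bergh \cite{RV}. In dimension $d=0$, Ramzi \cite[Thm.~A]{Ra} proved that morphisms out of a separable algebra can be computed in the homotopy category; on $\pi_0$ this is the case $d=0$ of (1) and (2). Passing from a splitting of bimodules to a splitting of algebras is also the subject of Ndombol's theorem \cite{Nd} on the Lusternik--Schnirelmann category of simply connected cochain algebras, an analogue of a theorem of Hess \cite{He}. For Theorem~\ref{ti2} we integrate a flow to order $p-1$. This follows the homotopy method of finite determinacy for singularities \cite{Ma}, where bounds are also known to double in positive characteristic \cite{BGM}. Cuntz and Quillen \cite{CQ} used a flow of this kind for quasi-free algebras.

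Two questions are left open. For an odd prime $p$, we do not know whether the bound of Theorem~\ref{ti2} is attained for every $d$. We also do not determine the best bound over a fixed ring of mixed characteristic, such as $\mathbb Z$.

\bigskip
\noindent\textbf{Conventions and notations:}
$\V$ is a presentable stable monoidal $\infty$-category whose tensor product preserves colimits in each variable. Algebras are associative and unital. The case of dg-algebras is $\V=D(k)$. Statements of \cite{To} are numbered as in the arXiv version. We write $\ell=d+1$, and $A_+=\one\times A$ for the algebra obtained from $A$ by adjoining a new unit. We use three results of \cite{HA}.
\begin{itemize}
\item[(H1)] For a right $E$-module $V$, the space $\Map(A,\End_E(V))$ is the space of $(A,E)$-bimodule structures on $V$ (\S4.7.1). For $V=E$ we write ${}_fE$ for the bimodule attached to $f:A\to E$.
\item[(H2)] $\Map(A,E)\to\Map(A_+,E)$ is the inclusion of the components whose underlying morphism $A\to E$ preserves the unit up to homotopy (Thm.~5.4.3.8).
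\item[(H3)] Dg-algebras and filtered dg-algebras model the corresponding $\infty$-categories of algebras (Thm.~4.1.8.4).
\end{itemize}

\section{Algebras and their truncations}

\subsection{Cohomological dimension}

Let $A$ be an algebra in $\V$, and let $\beta:A\to K$ be the cofibre of the bimodule morphism $A\otimes A\to A$. Taking tensor powers over $A$ gives
$$A=K_0\to K_1\to K_2\to\cdots,\qquad K_i=K^{\otimes_Ai}.$$
Write $\beta^i:A\to K_i$ for the composite and $P_m$ for the fibre of $\beta^{m+1}$. Call a bimodule \emph{induced} if it has the form $A\otimes V\otimes A$. Then $P_0=A\otimes A$. The quotient $P_m/P_{m-1}=K_m\otimes A$ is induced, because $K_m\simeq A\otimes((A/\one)[1])^{\otimes m}$ as a left module.

\begin{lem}\label{lcd}
The following conditions are equivalent.
\begin{enumerate}
\item $\beta^{d+1}=0$.
\item The bimodule $A$ is a retract of a bimodule having a filtration with $d+1$ layers, each of them a retract of an induced bimodule.
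\end{enumerate}
\end{lem}

\begin{pf}
If (1) holds, $A$ is a retract of $P_d$. Conversely, $K_i\to K_{i+1}$ is null in $\V$, since $K_i\otimes A\to K_i$ has a section in $\V$. By adjunction it kills every morphism from an induced bimodule to $K_i$. By induction on the number of layers, $\beta^{d+1}$ kills every morphism to $A$ from a bimodule with $d+1$ such layers.
\end{pf}

When these conditions hold we say that $A$ has \emph{cohomological dimension at most $d$}, and write $\cd A\leq d$. The proof is the usual ghost lemma. It applies equally to the skeleta of the standard simplicial resolution of the bimodule $A$, which is split in $\V$ and has induced terms. So for dg-algebras we recover \cite[Def.~2.6]{To}. Condition (2) shows that $\cd A\leq d$ implies $\cd A_+\leq d$. Since $\mathrm{colim}\,K_i=0$, a smooth algebra (one which is compact as a bimodule) has finite cohomological dimension.

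\subsection{Truncated morphisms}\label{strunc}

Let $\Fil$ be the $\infty$-category of sequences $X_0\to X_1\to\cdots$ in $\V$, with the product $(X\otimes Y)_m=\mathrm{colim}_{i+j\leq m}X_i\otimes Y_j$. We call $X_m$ the value in \emph{position} $m$. Keeping only the positions $0,\dots,n$ gives a monoidal quotient $\Fil_n$. We write $\ul V$ for a constant sequence and $X(a)$ for the shift, with $X(a)_m=X_{m-a}$ for $m\geq a$ and $0$ otherwise. The transition maps define $\kappa:X(1)\to X$. Pulling back $\ul A$ along the unit in position $0$ gives the algebra
$$\tA=(\one\to A=A=\cdots).$$

\begin{df}
An \emph{$n$-morphism} from $A$ to $E$ is a morphism $f:\tA\to\ul E$ of algebras in $\Fil_n$. These form a space $\Map_n(A,E)$. The \emph{linear part} of $f$ is its value $A\to E$ in position $1$.

The space $\Map_{\A_n}(A,E)$ of \emph{$\A_n$-morphisms} is the union of those components of $\Map_n(A_+,E)$ whose linear part, restricted to $A$, preserves the unit up to homotopy. An \emph{$\A_n$-equivalence} is an $\A_n$-morphism for which this restriction is invertible.
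\end{df}

The functor $E\mapsto\ul E$ on algebras has a left adjoint. Hence $\Map_n(A,E)=\Map(L_nA,E)$ for an algebra $L_nA$, which comes with a morphism $L_nA\to A$. There are natural maps
$$\Map(A,E)\to\Map_n(A,E)\to\Map_{\A_n}(A,E).$$
The middle space retains coherences for the unit and the last one does not. Our theorems and examples are valid for both conventions.

\begin{lem}\label{lskel}
There is a sequence $0=Z^{-1}\to Z^0\to Z^1\to\cdots\to\ul A$ of $(\ul A,\tA)$-bimodules in $\Fil$ with the following properties.
\begin{enumerate}
\item $Z^i/Z^{i-1}\simeq K_i\otimes\tA(i)$. The morphism $Z^i\to\ul A$ is an equivalence in positions $\leq i$, and is $P_i\to A$ in positions $>i$.
\item If $\cd A\leq d$, then $\kappa^\ell:\ul A(\ell)\to\ul A$ lifts to a morphism $\sigma:\ul A(\ell)\to Z^d$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $M$ be an $A$-bimodule. The cofibre of the action $M\otimes\tA\to\ul M$ vanishes in position $0$. It maps to $\ul{M\otimes_AK}$ by an equivalence in positions $\geq1$. We get a cofibre sequence
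$$M\otimes\tA\to\ul M\to\ul{M\otimes_AK}(1),$$
whose second arrow, precomposed with $\kappa$, is induced by $M\otimes_A\beta$. Iterating gives morphisms $b^i:\ul A\to\ul{K_i}(i)$ such that $b^i\kappa^i$ is induced by $\beta^i$. Let $Z^i$ be the fibre of $b^{i+1}$. Both assertions follow.
\end{pf}

Given an $n$-morphism $f:\tA\to\ul E$, put
$$\Phi(N)=N\otimes_{\tA}\ul E,\qquad Y=\Phi(\ul A).$$
Then $Y$ is a sequence $Y_0\to\cdots\to Y_n$ of $(A,E)$-bimodules, with $Y_0=A\otimes E$. The functor $\Phi$ is exact, commutes with shifts, and preserves vanishing in positions $\leq i$. Moreover $\Phi(K_i\otimes\tA(i))=\ul{K_i\otimes E}(i)$. So $\Phi(Z^i)$ agrees with $Y$ in positions $\leq i$ and is constant from position $i$ on:
\begin{equation}\label{econst}
\Phi(Z^i)_m\simeq Y_i\qquad(i\leq m\leq n).
\end{equation}
Under this identification $Z^i\to Z^{i+1}$ induces the transition map of $Y$.

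Take in particular $E=A$, without truncating. Passing to the colimit, which is a monoidal functor, shows that $(\ul A\otimes_{\tA}\ul A)_m\simeq P_m$. For $(A,E)$-bimodules $M$ and $N$, extension of scalars then gives, in $\Fil_n$,
\begin{equation}\label{eadj}
\Map_{(\tA,\ul E)}(\ul M,\ul N)\simeq\Map_{(A,E)}(P_n\otimes_AM,N).
\end{equation}
A true morphism $M\to N$ corresponds to its composite with $P_n\otimes_AM\to M$. Forgetting the left action corresponds to restricting to $P_0\otimes_AM$.

\subsection{Dg-algebras and $\A_n$-algebras}\label{sdg}

Let $B$ be a $k$-dg-algebra which is cofibrant as a complex. Let $C=\bigoplus_{m\geq0}B[1]^{\otimes m}$ be its bar coalgebra, and let $U=\Omega C$ be the cobar construction. The \emph{weight} of a monomial of $C$ or $U$ is its number of letters from $B$. Let $W_mU$ be the span of the monomials of weight $\leq m$, and put $U_n=\Omega(C_{\leq n})$. As in \cite{To}, the operad $\A_n$ is the suboperad of $\A_\infty$ generated by $\mu_2,\dots,\mu_n$.

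\begin{prop}\label{pcomp}
The dg-algebra $U_n$ is a model both for $L_n(B_+)$ and for $\mathbb L(i_n)_!i_n^*B$ with a unit adjoined. Hence $\Map_n(B_+,E)$ is the space of morphisms $i_n^*B\to i_n^*E$ of algebras over $\A_n$.
\end{prop}

\begin{pf}
We have $W_0U=k$ and $W_1U=B_+$. For $m\geq2$ the quotient $W_mU/W_{m-1}U$ is $B^{\otimes m}$ tensored, up to a shift, with a tensor power of the complex $k\xrightarrow{1}k$. So the filtered algebra $U$ represents $\widetilde{B_+}$. It is built by attaching the free generators $B[1]^{\otimes m}[-1]$ in position $m$, for $m=1,2,\dots$. The left adjoint of $E\mapsto\ul E\in\Fil_n$ keeps the attachments with $m\leq n$ and discards the others. Thus $L_n(B_+)\simeq U_n$.

The operad $\A_n$ is the cobar construction on the coassociative cooperad truncated at arity $n$. Let $Q\to i_n^*B$ be the associated bar--cobar construction \cite[Ch.~11]{LV}. It is the free $\A_n$-algebra on $\bigoplus_{1\leq m\leq n}B[1]^{\otimes m}[-1]$ with a triangular differential. So it is cofibrant, and its associative envelope is the augmentation ideal of $U_n$.

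It remains to check, over any ring, that $Q\to B$ is a quasi-isomorphism. Filter $Q$ by the number $m$ of letters. The piece $m=1$ is $B$. For $m\geq2$ the graded piece is $T(m)\otimes B^{\otimes m}$. Here $T(m)$ has a basis of planar trees with $m$ leaves and vertices of arity between $2$ and $n$, in which some of the vertices having only leaves as inputs are marked. Filter $T(m)$ by the number of vertices. The differential then removes one mark. Every tree has a vertex that can be marked, so $T(m)$ is acyclic. Being a bounded complex of free modules, it is contractible.
\end{pf}

For $n\geq2$, an equivalence of $\A_n$-algebras is multiplicative on cohomology, so it preserves the unit. Our $\A_n$-equivalences are therefore those of \cite{To}.

Call \emph{good} an increasing multiplicative filtration of a dg-algebra by subcomplexes $1\in W_1\subset W_2\subset\cdots$ whose inclusions into the algebra are quasi-isomorphisms.

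\begin{lem}\label{lgood}
Let $k$ be a field. Suppose that two dg-algebras with good filtrations have the same $W_1\subset\cdots\subset W_n$, with the same units, differentials and products $W_i\otimes W_j\to W_{i+j}$ for $i+j\leq n$. Then they are $\A_n$-equivalent. Two morphisms out of a dg-algebra with a good filtration are $\A_n$-homotopic if they agree on $W_n$.
\end{lem}

\begin{pf}
The filtered algebra $k\subset W_1\subset W_2\subset\cdots$ represents $\widetilde B$.
\end{pf}

\section{Families of proper and smooth dg-algebras}

This section proves the lower bounds. Throughout it $k$ is a field and $\partial$ denotes the differential of a dg-algebra. For idempotents $e,e'$, the bimodule $Be\otimes e'B$ is a retract of an induced bimodule.

\subsection{Cyclic quivers}

Fix $q\geq1$ and let $S=\prod_{i\in\mathbb Z/q}ke_i$. For integers $i\leq j$ put $\omega(i,j)=\lfloor j/q\rfloor-\lfloor i/q\rfloor$. We consider tensor algebras over $S$ on generators $x_{ij}=e_ix_{ij}e_j$, for $i<j$, with $x_{i+q,j+q}=x_{ij}$. The differentials will have the form
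$$\partial x_{ij}=-\sum_{i<h<j}x_{ih}x_{hj}+(\text{terms of length}<j-i),$$
where $x_{ij}$ has length $j-i$. Let $W_m$ be the span of the monomials of length $\leq m$. For $m\geq2$, the quotient $W_m/W_{m-1}$ is a sum of shifted tensor powers of $k\xrightarrow{1}k$. So the filtration is good, and the cohomology has basis $e_i$, $x_{i,i+1}$. In particular these algebras are proper.

Such an algebra is cofibrant under $S$, and $\Map(S,k)$ is the discrete set $\mathbb Z/q$. Hence its morphisms to $k$ in the homotopy category are the strict morphisms, modulo the homotopies given by $S$-linear derivations of degree $-1$.

\begin{prop}\label{ptwo}
Let $k=\mathbb F_2$ and $d\geq0$. There are proper and smooth dg-algebras $B_0$, $B_1$ of cohomological dimension at most $d$ which are $\A_{2d+1}$-equivalent but not quasi-isomorphic. There are two morphisms $B_0\to k$ which are $\A_d$-homotopic but not homotopic.
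\end{prop}

For $d=0$ the last assertion just says that there are two distinct morphisms.

\begin{pf}
Take $q=d+1$. For $a\in k$ define $B_a$ by $|x_{ij}|=1-\omega(i,j)$ and
$$\partial x_{ij}=\sum_{i<h<j}x_{ih}x_{hj}+\omega(i,j-q)\,x_{i,j-q}+a\,\delta_{j-i,2q}\,e_i,$$
the middle term being omitted when $j-i\leq q$. To see that $\partial^2=0$, use the path algebra of the cyclic quiver, with paths $[i,j]$ and central element $c=\sum_i[i,i+q]$. The formula $\partial'[i,j]=\omega(i,j)\,c\,[i,j]$ defines a derivation with $\partial'^2=0$ and $\partial'(c^2)=0$. The series $\tau=\sum x_{ij}\otimes[i,j]$ satisfies $\partial\tau=\tau^2+\partial'\tau+ac^2$, and $\partial^2\tau=0$ follows.

The standard resolution $\mathcal R$ of the tensor algebra $B=B_a$ is the cone of $\Omega^1_{B/S}\to B\otimes_SB$. It is the sum of the bimodules $Be_i\otimes e_jB$, on generators $\gamma_{ij}=\gamma_{i+q,j+q}$ of degree $-\omega(i,j)$ for $i\leq j$, with
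$$D\gamma_{ij}=\sum_{i<h\leq j}x_{ih}\gamma_{hj}+\sum_{i\leq h<j}\gamma_{ih}x_{hj}+\omega(i,j-q)\,\gamma_{i,j-q}.$$
The last term is omitted when $j-i<q$. Let $\mathcal R'$ be the sub-bimodule generated by the $\gamma_{ij}$ with $j-i<q$. Define a bimodule map $H:\mathcal R\to\mathcal R/\mathcal R'$ by $H\gamma_{ij}=\gamma_{i,j+q}$. Modulo $\mathcal R'$, the two sums in $DH\gamma_{ij}$ cancel those in $HD\gamma_{ij}$. For $j-i\geq q$ what remains is
$$(\omega(i,j)+\omega(i,j-q))\,\gamma_{ij}=\gamma_{ij},$$
and for $j-i<q$ nothing remains. So $H$ is a null-homotopy of the projection $\mathcal R\to\mathcal R/\mathcal R'$, and $B$ is a retract of $\mathcal R'$. This bimodule is perfect and has $q$ layers, indexed by $j-i$. Hence $B_a$ is smooth and $\cd B_a\leq d$.

The parameter $a$ does not occur in $W_{2q-1}$. By Lemma~\ref{lgood}, $B_0$ and $B_1$ are $\A_{2d+1}$-equivalent.

A strict morphism $B_a\to k$ sends one $e_i$ to $1$ and sends $x_{i,i+q}$ to some $\lambda\in k$. It kills the other generators. The only condition comes from $\partial x_{i,i+2q}$, and it reads $\lambda^2+\lambda+a=0$. There are no non-trivial homotopies, since no generator in $e_iBe_i$ has degree $1$. Thus $B_1$ has no morphism to $k$. On the other hand, for each $i$ the algebra $B_0$ has two distinct ones, and they agree on $W_{q-1}=W_d$.
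\end{pf}

The next algebra is the exact polygon familiar from Fukaya categories of surfaces \cite{HKK}.

\begin{prop}\label{ppoly}
Over any field and for any $d\geq0$, there is a proper and smooth dg-algebra of cohomological dimension at most $d$ which is $\A_{d+1}$-equivalent, but not quasi-isomorphic, to another proper dg-algebra.
\end{prop}

\begin{pf}
Take $q=d+2$. Define $B_a$ by $|x_{ij}|=1-2\omega(i,j)$ and
$$\partial x_{ij}=-\sum_{i<h<j}x_{ih}x_{hj}+a\,\delta_{j-i,q}\,e_i,$$
that is, by $\partial\tau=-\tau^2+ac$. Lemma~\ref{lgood} shows that $B_0$ and $B_1$ are $\A_{q-1}$-equivalent. All the generators are odd, so $B_0$ has a morphism to $k$ and $B_1$ has none.

Let $B=B_1$, and consider the matrices $T=(x_{ij})_{0\leq i<j<q}$ and $\Theta=(x_{i,j+q})_{0\leq i,j<q}$. We have $\partial T+T^2=0$ and $\partial\Theta+T\Theta+\Theta T=1$. So the twisted complex $(\bigoplus_ie_iB,T)$ is contractible, and $eB$ generates $D(B)$ for $e=1-e_0$. Let $B'$ be the subalgebra of $eBe$ generated by the $e_i$ and $x_{ij}$ with indices between $1$ and $q-1$. The inclusion $B'\subset eBe$ is a quasi-isomorphism, by the description of the cohomology given above. Hence $B\simeq Be\otimes^{\mathbb L}_{B'}eB$. The standard resolution of $B'$ is finite and has $q-1$ layers. Therefore $B$ is smooth and $\cd B\leq d$.
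\end{pf}

\subsection{Odd characteristic}

\begin{prop}\label{podd}
Let $k=\mathbb F_p$ with $p$ odd, and let $d=2(p-1)b$ with $b\geq1$. Put $N=\lceil p(d+1)/(p-1)\rceil=2pb+2$. There are proper and smooth dg-algebras of cohomological dimension at most $d$ which are $\A_{N-1}$-equivalent but not quasi-isomorphic.
\end{prop}

\begin{pf}
Put $a=(p-1)b+1$ and $r=pb+1$, and for $\alpha\in k$ let
$$F_\alpha(y,u)=uy^p-u^ay-\alpha u^r.$$
We use an auxiliary grading. The pairs (cohomological degree, auxiliary degree) of the variables $u,y,v,x_m$ are $(0,1)$, $(0,b)$, $(2,-r)$, $(1,-m)$. Let $\mathcal O=k[y,v^{\pm1}]$ and $\B_\alpha=\mathcal O\langle x_1,x_2,\dots\rangle$, with $\mathcal O$ central. The differential is defined by
$$\partial\tau+\tau^2=vF_\alpha(y,u),\qquad\tau=\sum_{m\geq1}x_mu^m.$$
Let $B_\alpha$ be the algebra of $r\times r$ matrices whose $(i,j)$ entry is an element of $\B_\alpha$ of auxiliary degree $j-i$. Since $v$ is invertible, $B_\alpha$-modules are the same as graded $\B_\alpha$-modules. Filtering by length as before gives $H^*(\B_\alpha)=\mathcal O/(y^p)$, so $B_\alpha$ is proper.

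\emph{Step 1: the $\A_{N-1}$-equivalence.} Grade $\B_\alpha$ further by $\mu(x_m)=2m-1$ and $\mu(\mathcal O)=0$. Then $\partial$ is the sum of a part $\partial_0$ lowering $\mu$ by $1$ and of terms lowering it by more. The part $\partial_0$ is the differential attached to the polynomial $uy^p$. Its cohomology is therefore concentrated in $\mu=0$. Choose a homogeneous complement $N_j$ to the image of $\partial_0$ in $\{\mu=j\}$, with $1\in N_0$, and put $W_m=\{\mu<m-1\}\oplus N_{m-1}$. For $m\geq2$ the quotient $W_m/W_{m-1}$ is acyclic. Also $W_iW_j\subset\{\mu\leq i+j-2\}\subset W_{i+j}$. This induces a good filtration of $B_\alpha$. The parameter $\alpha$ occurs only in $\partial x_r$, and $\mu(x_r)=2r-1$, so it does not occur in $W_{2r-1}$. As $N=2r$, Lemma~\ref{lgood} applies.

\emph{Step 2: the cohomological dimension.} Write $\B=\B_\alpha$ and $w=y\otimes1-1\otimes y$. Let $Q=(\B\otimes_{k[v^{\pm1}]}\B)((u))$, and let $Q_+$ be its submodule of power series. Twisting the differential of $Q$ by the two inner multiplications by $\tau$ gives an operator $D_0$. Up to sign, its square is the difference of the two copies of $vF_\alpha$. As the characteristic is $p$, this means
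$$D_0^2=-wg,\qquad g=\varepsilon v(uw^{p-1}-u^a),\qquad\varepsilon=\pm1.$$
Let $\eta$ be an exterior variable of bidegree $(-1,b)$. Give $\widehat Q=Q\oplus Q\eta$ the differential $D=D_0+w\,\partial_\eta+g\eta$, and put
$$\mathcal R=\widehat Q/(uQ_+\oplus uQ_+\eta),\qquad
\mathcal R'=(u^{1-a}Q_+\oplus u^{2-a}Q_+\eta)/(uQ_+\oplus uQ_+\eta).$$
Setting $\eta=w=0$ maps $\mathcal R$ onto the standard resolution of the tensor algebra $\B$ over $\mathcal O$. This map is a quasi-isomorphism, as one sees by filtering by the order of the pole in $u$. So $\mathcal R$ resolves $\B$. The operator
$$H=u^{-a}(\partial_\eta-\varepsilon vuw^{p-2}\eta)$$
satisfies $DH+HD=-\varepsilon v$, and it induces a map $\mathcal R\to\mathcal R/\mathcal R'$. So $\B$ is a retract of $\mathcal R'$. The bimodule $\mathcal R'$ is free on the $2a-1$ elements $1,\eta,u^{-1},u^{-1}\eta,\dots,u^{1-a}$, and $D$ is triangular for this order. On passing to matrices, each of these layers becomes a finite sum of shifts of bimodules $B_\alpha e\otimes e'B_\alpha$. Thus $B_\alpha$ is smooth and $\cd B_\alpha\leq2a-2=d$.

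\emph{Step 3: $B_0\not\simeq B_1$.} Sending $y$ and the $x_m$ to $0$ gives a one-dimensional $B_0$-module. Suppose that $B_1$ has a module with one-dimensional cohomology. It corresponds to a graded $\B_1$-module whose cohomology has rank one over $k[v^{\pm1}]$. On this cohomology $y$ acts by zero, because $0<b<r$. As an $\mathcal O$-module it is therefore equivalent, up to shifts, to the Koszul complex $\mathcal O\xrightarrow{y}\mathcal O$. Since $\B_1$ is a cofibrant $\mathcal O$-algebra, it acts strictly on that complex. Adding $\tau$ to the Koszul differential gives an odd operator with square $vF_1$. Its two entries give a homogeneous factorization $vF_1=f_1f_2$ in $\mathcal O[[u]]$, with $f_1\equiv y$ modulo $u$. By homogeneity $f_1=y-\lambda u^b$ with $\lambda\in\mathbb F_p$. But $F_1(\lambda u^b,u)=(\lambda^p-\lambda-1)u^r\neq0$, a contradiction.
\end{pf}

\subsection{Families of bounded type}

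Over a field, $B$ is \emph{of type $\nu$} if $\dim H^i(B)\leq\nu(i)$ for all $i$, where $\nu$ has finite support. We use the device of \cite{NRS}, which realizes a finitely presented algebra as a localization of a finite-dimensional one.

\begin{prop}\label{ptype}
Theorem~\ref{ti3} holds.
\end{prop}

\begin{pf}
Let $Q_\lambda$ be the algebra with generators $x,x',s,s',v,v'$ and relations
$$x'x=s's=v'v=1,\qquad xs=s(x+1),\qquad xv=\lambda v.$$
If $\lambda=-r$ with $r\in\mathbb N$, then $xs^rv=0$, and so $Q_\lambda=0$. Over the field $k(\lambda)$ the algebra is not zero. Indeed it acts on the space with basis $(\xi_{ij})_{i,j\geq0}$, with $x\xi_{ij}=(\lambda+i)\xi_{ij}$, with $s\xi_{ij}=\xi_{i+1,j}$, and with $v$ an isomorphism onto the span of the $\xi_{0j}$.

Consider the quiver $0\to1\to2$ in which each step consists of seven arrows, labelled by the six generators and a new letter $z$. Impose the five relations above, homogenized by $z$, and the six relations saying that $z$ commutes with the generators. We obtain an algebra $\mathcal E$, finite and free over $k[\lambda]$. Its fibres are directed, hence proper and smooth. Let $\mathsf P_i$ be the projective representations, and let $G$ be the sum of the cones of $z:\mathsf P_1\to\mathsf P_0$ and $z:\mathsf P_2\to\mathsf P_1$. A complex is right orthogonal to $G$ if and only if both arrows $z$ are invertible on its cohomology. Representations with this property are the same as $Q_\lambda$-modules. So $G$ is a generator for $\lambda=-r$, whereas over $k(\lambda)$ the object $\mathsf P_0$ is not in the thick subcategory generated by $G$.

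Let $B=\End(G)^{op}$ and $X=\Hom(G,\mathsf P_0)$, and fix $n$. The cofibre $\mathsf P_0\to N$ of the evaluation $G\otimes_BP_n\otimes_BX\to\mathsf P_0$ is defined over $k[\lambda]$ and commutes with base change. It is an element of $H^0$ of the perfect $k[\lambda]$-complex $\Hom(\mathsf P_0,N)$. This element is non-zero at the generic point, hence at $\lambda=-r$ for some $r$. We specialize there. Now $B$ is Morita equivalent to a fibre of $\mathcal E$, so it is proper and smooth, and $\beta^{n+1}\otimes_BX\neq0$.

Let $\mathsf I_0$ be the injective representation at the vertex $0$, and $I=\Hom(G,\mathsf I_0)$. Choose $N\to\mathsf I_0$ whose composite with $\mathsf P_0\to N$ is non-zero. We obtain a morphism $g:X\to I$ which is non-zero and vanishes on $P_n\otimes_BX$. Put $M'=X\oplus I[-1]$, and let $M''$ be the fibre of $g$. By \eqref{eadj}, $\ul{M'}\simeq\ul{M''}$ as $\widetilde B$-modules in $\Fil_n$. However
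\begin{equation}\label{eext}
\dim\Ext_B^*(M'',M'')<\dim\Ext_B^*(M',M').
\end{equation}
Indeed the two-step filtration of $M''$ gives a spectral sequence from the second space to the first, in which the differential of $\mathrm{id}_X$ is $\pm g$. By (H1), the two modules define morphisms $B\to\End_k(H^*M')$ which are $\A_n$-homotopic but not homotopic. The types of $B$, $X$ and $I$ are bounded independently of $r$. This proves the assertion about morphisms.

Now shift $M'$ and $M''$ by a fixed amount, so that their cohomology lies in degrees above that of $B$. For $M=M',M''$ put $T(M)=\left(\begin{smallmatrix}B&M\\0&k\end{smallmatrix}\right)$. These algebras are proper and of bounded type. They are smooth, because the diagonal blocks are smooth and $M$ is perfect \cite[Thm.~3.24]{LS}. The filtered algebra $\widetilde{T(M)}$ is obtained from
$\left(\begin{smallmatrix}\widetilde B&\ul M(1)\\0&\ul k\end{smallmatrix}\right)$
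by pulling back along $k\to k\times k$ in position $0$. So $T(M')$ and $T(M'')$ are $\A_n$-equivalent.

In $H^0T(M)=H^0(B)\times k$, the element $e=(0,1)$ is the only primitive idempotent acting non-trivially on the right of the top cohomology. A quasi-isomorphism $T(M')\simeq T(M'')$ would therefore preserve $e$. But $M$ is the image of $T(M)e$ under the right adjoint to the inclusion of the localizing subcategory generated by $T(M)(1-e)$, and this subcategory is $D(B)$. So a quasi-isomorphism would contradict \eqref{eext}.
\end{pf}

\section{The homotopy finiteness theorem}

Say that a section of $L_nA\to A$ is \emph{normalized} if its underlying morphism in $\V$ is homotopic to the linear part of the universal $n$-morphism.

\begin{thm}\label{tmain}
Let $A$ be an algebra in $\V$.
\begin{enumerate}
\item If $\cd A\leq d$ and $n\geq2d+2$, then $L_nA\to A$ has a normalized section.
\item If $\cd A\leq d$ and $n\geq d+1$, then for all $f,g:A\to E$ the map from the space of paths between $f$ and $g$ in $\Map(A,E)$ to the space of paths between them in $\Map_n(A,E)$ has a retraction.
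\item If $n\geq1$ and $\pi_0\Map(A,E)\to\pi_0\Map_n(A,E)$ is injective for all $E$, then $\cd A\leq n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{tp}
Let $B$ be a $k$-dg-algebra with $\cd B\leq d$. Suppose that $p\geq2$ and that $(p-1)!$ is invertible in $k$. If $(p-1)n\geq p(d+1)$, then $L_n(B_+)\to B_+$ has a normalized section.
\end{thm}

We first record how the results of the introduction follow.

\begin{cor}\label{cmain}
Assertions (1)--(3) of Theorem~\ref{ti1} hold in $\V$, and the bound of Theorem~\ref{ti2} holds.
\end{cor}

\begin{pf}
Apply Theorem~\ref{tmain}(1),(2) to $A=B_+$, or apply Theorem~\ref{tp}. A normalized section gives a natural retraction $\Map_n(B_+,B')\to\Map(B_+,B')$ which preserves linear parts. By (H2) it sends $\Map_{\A_n}(B,B')$ to $\Map(B,B')$, and it sends $\A_n$-equivalences to equivalences. The retractions on path spaces give injectivity on $\pi_0$ and on homotopy groups. Finally, the hypothesis of Theorem~\ref{ti1}(3) implies that of Theorem~\ref{tmain}(3) for $A=B$.
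\end{pf}

\subsection{Proof of the theorem}

\begin{pf}[Proof of Theorem~\ref{tmain}(1)]
We may assume $n=2\ell$. Let $f:\tA\to\ul E$ be an $n$-morphism. We construct a morphism $A\to E$ with the same linear part, using the notation of \S\ref{strunc}.

Evaluate $\Phi(\sigma)$ in position $2\ell$. By \eqref{econst} this is a morphism of $(A,E)$-bimodules $s:Y_\ell\to Y_d$. Let $\iota:Y_d\to Y_\ell$ be the transition map, and define the $(A,E)$-bimodule
$$X=\mathrm{colim}\,(Y_\ell\xrightarrow{\iota s}Y_\ell\xrightarrow{\iota s}\cdots).$$
The morphism $\tA\to\ul A$ induces a morphism of right modules $\eta:\ul E=\Phi(\tA)\to Y$. We claim that the composite $E\xrightarrow{\eta_\ell}Y_\ell\to X$ is an equivalence.

First, $\iota s\eta_\ell\simeq\eta_\ell$. To see this, consider the two morphisms of right $\tA$-modules
$$\tA(\ell)\to\ul A(\ell)\xrightarrow{\sigma}Z^d\to Z^\ell,\qquad
\tA(\ell)\xrightarrow{\kappa^\ell}\tA\to A\otimes\tA=Z^0\to Z^\ell.$$
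They have the same composite with $Z^\ell\to\ul A$. This last morphism is an equivalence in position $\ell$, and $\tA(\ell)$ is free on a generator in that position. So the two morphisms are homotopic. Applying $\Phi$ and evaluating in position $2\ell$ turns them into $\iota s\eta_\ell$ and $\eta_\ell$.

Next, let $J=\Phi(\ul A/\tA)$ be the cofibre of $\eta$. The module $\ul A/\tA$ is concentrated in position $0$, so $\kappa$ is null on it as a morphism of right $\tA$-modules. Hence every transition map $J_m\to J_{m+1}$ with $m<n$ is null as a morphism of right $E$-modules. For $m=d$ this shows that $\iota\simeq\eta_\ell\rho$ for some $\rho:Y_d\to E$. For $m=\ell$, which is allowed since $\ell<2\ell$, it shows that the boundary map $J_\ell\to E[1]$ is null. So $\eta_\ell$ is a split monomorphism.

From $\eta_\ell\rho s\eta_\ell\simeq\eta_\ell$ we now get $\rho s\eta_\ell\simeq\mathrm{id}_E$. As a morphism of right $E$-modules, $\iota s\simeq\eta_\ell(\rho s)$ is thus the projection onto the summand $E$ of $Y_\ell$. The claim follows.

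By (H1), the bimodule $X$ with this trivialization defines a morphism $g:A\to E$. Its underlying morphism is given by the left action of $A$ on the generator of $X$. In other words, it is induced by $\ul A=\ul A\otimes_{\tA}\tA\to Y$ in position $\ell$. The restriction of that morphism to $\tA$ is $\eta f$, since both are the natural map $\tA\otimes_{\tA}\tA\to\ul A\otimes_{\tA}\ul E$. As $\ell\geq1$, the morphism underlying $g$ is the linear part of $f$.

Take now $E=L_nA$ and $f$ universal. The composite $\alpha:A\xrightarrow{g}L_nA\to A$ is the identity on the underlying object, so it is an automorphism. Then $g\alpha^{-1}$ is a normalized section.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{tmain}(2)]
By (H1), a path from $f$ to $g$ is a bimodule morphism ${}_fE\to{}_gE$ lifting the identity of the right module $E$. The same holds in $\Fil_n$. By \eqref{eadj}, the map between path spaces is therefore the restriction
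$$\Map_{P_0\otimes_A{}_fE/}({}_fE,{}_gE)\longrightarrow\Map_{P_0\otimes_A{}_fE/}(P_n\otimes_A{}_fE,{}_gE).$$
It suffices to find a section of $P_n\to A$ under $P_0$. Now $P_n\to A$ is the pullback of $P_n/P_0\to A/P_0=K_1$, so a section of the latter will do. The cofibre of the latter is $K\otimes_A\beta^n:K_1\to K_{n+1}$, which is null for $n\geq d+1$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{tmain}(3)]
By \eqref{eadj}, $\beta^{n+1}$ becomes null as a morphism of $(\tA,\ul A)$-bimodules in $\Fil_n$. So $P_n$ and $V=A\oplus K_{n+1}[-1]$ become equivalent over $\ul A$ as such bimodules. This gives an equivalence $\phi:V\simeq P_n$ of right $A$-modules over $A$. It also shows that the two resulting morphisms $A\to\End_A(V)$ are homotopic as $n$-morphisms. By hypothesis they are homotopic, so $\phi$ lifts to an equivalence of bimodules. The bimodule morphism $A\to V\simeq P_n\to A$ is the identity on underlying right modules, hence is invertible. Thus $P_n\to A$ has a section, and $\beta^{n+1}=0$.
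\end{pf}

\subsection{Inverting the small primes}

We now prove Theorem~\ref{tp}. We take $B$ cofibrant, put $A=B_+$, and use the notation of \S\ref{sdg}. Write $\|u\|$ for the weight of a monomial, and put $\|u\|'=\max(\|u\|-1,0)$. Let $\Pi=U\otimes C\otimes U$, with differential $D$, be the standard bimodule resolution of the tensor algebra $U$.

\begin{lem}\label{lH}
There are $U$-bimodule maps $\pi,H:\Pi\to\Pi$ of degrees $0$ and $-1$, with $DH+HD=1-\pi$, such that:
\begin{enumerate}
\item $\pi(\Pi)\subset U\otimes C_{\leq d}\otimes U$;
\item for $x\in C$ of weight $m$, the element $H(1\otimes x\otimes1)$ is a sum of monomials $u_1\otimes y\otimes u_2$ with $\|u_1\|'+\|y\|+\|u_2\|'\leq m+\ell$.
\end{enumerate}
\end{lem}

\begin{pf}
Filtered by weight, $\Pi$ is a cofibrant resolution of the filtered bimodule $U$. Hence the sequence $\bar\Pi_m=A\otimes C_{\leq m}\otimes A$ is a cofibrant model for $Y=\ul A\otimes_{\tA}\ul A$. The morphism $\Phi(\sigma)$ factors $\kappa^\ell:Y(\ell)\to Y$ through $\Phi(Z^d)$, which by \eqref{econst} is the sequence $\bar\Pi_{\min(m,d)}$. So there are an $A$-bimodule chain map $\bar\pi:\bar\Pi\to\bar\Pi_d$ and a homotopy $\bar H$ from $\bar\pi$ to $1$, with $\bar H(\bar\Pi_m)\subset\bar\Pi_{m+\ell}$.

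Let $\Pi'_m\subset\Pi$ be the span of the monomials with $\|u_1\|'+\|y\|+\|u_2\|'\leq m$. These subcomplexes form a filtered $U$-bimodule. Since $W_1U=A$ and $W_jU/W_{j-1}U$ is contractible for $j\geq2$, each map $\Pi'_m\to\bar\Pi_m$ is a surjective quasi-isomorphism. The same is true with $C_{\leq d}$ in place of $C$. Consider the complexes of bimodule maps from $\Pi$ to $\Pi'$ and to $\bar\Pi$ which raise the filtration by at most $\ell$. By cofibrancy, the first maps onto the second by a quasi-isomorphism, and likewise for $C_{\leq d}$. We may therefore lift $\bar\pi$ to a chain map $\pi$ satisfying (1), and then lift $\bar H$ to a primitive $H$ of $1-\pi$.
\end{pf}

Let $E$ be a dg-algebra, and let $\Hom(C,E)$ be the convolution algebra, with differential $\partial$. Let $F^m$ be its ideal of maps vanishing in weights $<m$. An element $f\in F^1$ of degree $1$ is the same as a morphism of graded algebras $\hat f:U\to E$. Put
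$$R(f)=\partial f+f^2,\qquad\partial_f=\partial+[f,-],$$
so that $\partial_fR(f)=0$. The derivation $\partial\hat f-\hat f\partial$ is given on generators by $R(f)$. Thus $\hat f$ is a morphism of dg-algebras on $U_n$ exactly when $R(f)\in F^{n+1}$.

Any $c\in\Hom(C,E)$ extends to a map $\hat c:\Pi\to E$ of graded bimodules, where $U$ acts through $\hat f$. The restriction of $[\partial,\hat c]$ to $C$ is $\partial_fc$. Put $h_f(c)=\hat cH|_C$. Suppose that $c\in F^\ell$ has degree $2$ and that $\partial_fc=0$. Then $\hat c\pi=0$, and the Leibniz rule for $[\partial,\hat cH]$ gives
\begin{equation}\label{eh}
\partial_fh_f(c)=c+\theta_f(R(f),c).
\end{equation}
Here $\theta_f(z,c)$ is the composite of $H|_C$ with the map
$$u_1\otimes y\otimes u_2\longmapsto\pm z^\sharp(u_1)\,c(y)\,\hat f(u_2)\pm\hat f(u_1)\,c(y)\,z^\sharp(u_2),$$
where $z^\sharp$ is the $\hat f$-derivation extending $z$ and the signs are the Koszul signs. We shall only use that $\theta_f$ is linear in $z$, together with weight estimates.

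\begin{lem}\label{lflow}
Let $n=\ell+e$ with $(p-1)e\geq\ell$, and suppose that $R(f)\in F^{n+1}$. Then there is $f'\equiv f$ modulo $F^{e+1}$ with $R(f')\in F^{n+2}$.
\end{lem}

\begin{pf}
We construct a polynomial $f_t=\sum_{a<p}f^{(a)}t^a$ with $f^{(0)}=f$. Put
$$c_t=(1-t)^{-1}R(f_t)=\sum_ac^{(a)}t^a,$$
and note that $\partial_{f_t}c_t=0$. We require
$$\frac{df_t}{dt}\equiv-h_{f_t}(c_t)\pmod{t^{p-1}}.$$
This determines the $f^{(a)}$ successively, because $(p-1)!$ is invertible. We claim that
\begin{equation}\label{eest}
f^{(a)}\in F^{1+ae},\qquad c^{(a)}\in F^{n+1+ae}\qquad(0\leq a<p).
\end{equation}

This holds for $a=0$. Assume it up to some $a<p-1$. For $b\leq a$, the coefficient of $t^b$ in $\hat f_t(u)$ vanishes unless $\|u\|'\geq be$. The coefficient of $t^b$ in $c_t^\sharp(u)$ vanishes unless $\|u\|'\geq n+be$. By Lemma~\ref{lH}(2), the coefficient of $t^a$ in $h_{f_t}(c_t)$ vanishes in weight $m$ unless $m+\ell\geq n+1+ae$. So $f^{(a+1)}\in F^{1+(a+1)e}$.

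Modulo $t^{a+1}$ the series $c_t$ has coefficients in $F^\ell$, and \eqref{eh} gives
$$\frac{d}{dt}R(f_t)=\partial_{f_t}\frac{df_t}{dt}\equiv-c_t-(1-t)\,\theta_{f_t}(c_t,c_t).$$
As $R(f_t)=(1-t)c_t$, it follows that $dc_t/dt\equiv-\theta_{f_t}(c_t,c_t)$. The coefficient of $t^a$ on the right vanishes in weight $m$ unless $m+\ell\geq2n+1+ae$. So $c^{(a+1)}\in F^{n+1+(a+1)e}$, and \eqref{eest} is proved.

Put $f'=\sum_{a<p}f^{(a)}$. Then $R(f')$ is the sum of the coefficients of the polynomial $R(f_t)$. Those of degree $<p$ add up to $c^{(p-1)}$, which lies in $F^{n+2}$. The others are sums of products $f^{(a)}f^{(b)}$ with $a+b\geq p$. These lie in $F^{2+pe}$, and $2+pe\geq2+e+\ell=n+2$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{tp}]
Put $e=n-\ell$. The hypothesis on $n$ says that $(p-1)e\geq\ell$. Take $E=U_n$, and let $f$ be the universal twisting cochain on $C_{\leq n}$, extended by zero. Then $R(f)\in F^{n+1}$. Apply Lemma~\ref{lflow} for $n,n+1,n+2,\dots$. The corrections lie in $F^{e+1},F^{e+2},\dots$, so they converge to an element $f^\infty$ with $R(f^\infty)=0$. As $e\geq1$, we have $f^\infty\equiv f$ modulo $F^2$.

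We obtain a morphism of dg-algebras $U\to U_n$ which is the identity on $W_1U=A$. Its composite with $U_n\to A$ is therefore the identity of $A$ on underlying complexes. Correcting by the inverse of this automorphism, and using Proposition~\ref{pcomp}, gives a normalized section of $L_nA\to A$.
\end{pf}

\end{document}
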